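\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Q}{Q_n^{\alpha,\beta}}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The exact range of real-rootedness for rising factorial determinants]{The exact range of real-rootedness for\\ determinants of rising factorial series}
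\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karp posed six conjectures on two families of polynomials, $Q_n^{\alpha,\beta}$ and $P_n^r$, which come from determinants of rising factorial series. Zweiman recently proved one of them: $Q_n^{1,1}$ is real-rooted for every positive P\'olya frequency sequence. We show that this theorem holds for $Q_n^{\alpha,\beta}$ if and only if $\alpha$ and $\beta$ are integers with $\alpha+\beta\le5$, and for $P_n^r$ if and only if $r=2$ or $n\le r(r-1)+2$. The latter disproves Karp's real-rootedness conjecture for every order $r\ge3$. We also prove his two conjectures on coefficients, one of them under a necessary nondegeneracy condition, and disprove his two conjectures on stability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $(x)_k=x(x+1)\cdots(x+k-1)$, and attach to a real sequence $(a_k)$ the formal series
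\[
f(x;z)=\sum_{k\ge0}a_k\,(x)_k\,\frac{z^k}{k!}.
\]
For shifts $\alpha,\beta>0$ and an order $r\ge2$, Karp \cite{Ka12} introduced polynomials $\Q$ and $P_n^r$ by
\begin{align*}
f(x+\alpha;z)f(x+\beta;z)-f(x;z)f(x+\alpha+\beta;z)&=\sum_{n\ge0}\Q(x)\,\frac{z^n}{n!},\\
\det\bigl(f(x+j-i;z)\bigr)_{i,j=1}^r&=\sum_{n\ge0}P_n^r(x)\,\frac{z^n}{n!}.
\end{align*}
Both depend only on $a_0,\dots,a_n$. Explicitly,
\begin{equation}\label{eq:Q}
\Q(x)=\sum_{k=0}^n\binom nka_ka_{n-k}\Bigl[(x+\alpha)_k(x+\beta)_{n-k}-(x+\alpha+\beta)_k(x)_{n-k}\Bigr].
\end{equation}
The two families meet in $P_n^2(x)=Q_n^{1,1}(x-1)$. We will see that $P_n^r$ vanishes identically when $n<r(r-1)$.

\begin{definition}
Let $2\le s\le\infty$. A nonzero sequence $(a_0,\dots,a_n)$, extended by zeros on both sides, is $\PF_s$ if every minor of order at most $s$ of the matrix $(a_{j-i})_{i,j\ge0}$ is nonnegative. It is \emph{positive} if $a_0,\dots,a_n>0$. It is \emph{strictly log-concave} if it is nonnegative and $a_k^2>a_{k-1}a_{k+1}$ for $0<k<n$. A polynomial is \emph{stable} if all its zeros have negative real part.
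\end{definition}

The $\PF_2$ sequences are the nonnegative log-concave sequences without internal zeros \cite{Karlin}. A nonnegative sequence is $\PF_\infty$ exactly when $p(z)=\sum_ka_kz^k$ is real-rooted \cite{ASW}. By Newton's inequalities, a positive $\PF_\infty$ sequence is strictly log-concave.

On the basis of numerical experiments, Karp proposed six statements. We keep his numbering.

\begin{conjecture}[{Karp \cite[Conjectures 1--6]{Ka12}}]\label{conj:karp}
\leavevmode
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item For strictly log-concave sequences, the coefficients of $1,x,\dots,x^{n-2}$ in $\Q$ are positive.
\item For strictly log-concave sequences, $\Q$ is stable.
\item For $\PF_\infty$ sequences, the zeros of $P_n^2$ are real and negative.
\item For $\PF_r$ sequences, $P_n^r$ has degree $n-r(r-1)$ and positive coefficients.
\item For $\PF_r$ sequences, $P_n^r$ is stable.
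\item For $\PF_\infty$ sequences, the zeros of $P_n^r$ are real and negative.
\end{enumerate}
\end{conjecture}

Statements (K3), (K5) and (K6) reappear in the problem list \cite[Karp, \S1]{Kry}. Karp and Sitnik \cite{KS} showed that $\Q(x)\ge0$ for $x\ge0$ and $\PF_2$ sequences, and Karp \cite[Theorem~1]{Ka12} proved (K1) for $\alpha=\beta=1$. The closest earlier work is that of Zweiman \cite{Zw}, who proved (K3) for positive sequences and located the zeros in $[-\frac{n-1}2,0)$. That paper leaves open all other shifts and all orders $r\ge3$. Karp had remarked \cite[\S1]{Ka12} that real-rootedness fails for some shifts, without saying for which.

Our main result extends real-rootedness to every pair of shifts for which it is true.

\begin{theorem}\label{thm:main}
For $\alpha,\beta>0$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $n\ge2$ and every positive $\PF_\infty$ sequence $(a_0,\dots,a_n)$, all zeros of $\Q$ are real.
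\item The numbers $\alpha$ and $\beta$ are integers, and $\alpha+\beta\le5$.
\end{enumerate}
When these hold, the polynomials in \textup{(a)} have degree $n-2$ and their zeros lie in $(-\infty,-1)$.
\end{theorem}

The next theorem does the same for the order of the determinant.

\begin{theorem}\label{thm:order}
Let $r\ge2$ and $n\ge r(r-1)$. The polynomial $P_n^r$ is real-rooted for every positive $\PF_\infty$ sequence $(a_0,\dots,a_n)$ if and only if $r=2$ or $n\le r(r-1)+2$.
\end{theorem}

Thus (K6) is false for each $r\ge3$, and it fails as soon as the degree of $P_n^r$ exceeds two. The conjectures on coefficients, in contrast, hold for all shifts and all orders.

\begin{theorem}\label{thm:coeff}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $n\ge2$. For a $\PF_2$ sequence, $\Q(x)$ has nonnegative coefficients as a polynomial in $x,\alpha,\beta$. For a strictly log-concave sequence and $\alpha,\beta>0$, it has degree $n-2$ and positive coefficients as a polynomial in $x$.
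\item Let $n\ge r(r-1)$. For a $\PF_r$ sequence, $P_n^r$ has nonnegative coefficients. If moreover $P_n^r(0)\ne0$, then $P_n^r$ has degree $n-r(r-1)$ and positive coefficients. This is always the case for positive $\PF_\infty$ sequences.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is (K1). Part (b) is (K4) under the condition $P_n^r(0)\neq0$, which the conclusion obviously requires. The condition is not automatic: the sequence $(1,\dots,1)$ is $\PF_2$ and has $P_n^2\equiv0$.
\end{remark}

Finally, both stability conjectures fail for all values of their parameters.

\begin{theorem}\label{thm:stable}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $\alpha,\beta>0$ there is a positive strictly log-concave sequence $(a_0,\dots,a_n)$ for which $\Q$ has a zero with positive real part.
\item For every $r\ge2$ there is a positive $\PF_r$ sequence $(a_0,\dots,a_n)$ for which $P_n^r\not\equiv0$ has a zero with positive real part.
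\item For all sufficiently large $r$, the sequence in \textup{(b)} can be taken to be $\PF_\infty$, with $n=r^2+2$.
\end{enumerate}
\end{theorem}

Together with \cite{Zw}, these results decide all parts of Conjecture~\ref{conj:karp}.

Two tools are taken from Zweiman's paper: the expansion in Lemma~\ref{lem:gamma} and the interlacing induction inside Lemma~\ref{lem:pick}. We include their short proofs. For higher orders we expand $P_n^r$ in Schur functions. Expansions of this kind for Toeplitz determinants and minors go back to Gessel \cite{Ge} and Bump and Diaconis \cite{BD}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects facts on limits of zeros, rising factorials and Schur functions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, Theorems~\ref{thm:order} and~\ref{thm:coeff} in Section~\ref{sec:schur}, and Theorem~\ref{thm:stable} in Section~\ref{sec:stable}. Section~\ref{sec:remarks} describes what remains open.

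\section{Preliminaries}\label{sec:prelim}

\subsection{Limits of zeros}
We use Hurwitz's theorem throughout. In particular, a locally uniform limit of holomorphic functions without nonreal zeros has no nonreal zeros, unless it vanishes identically. The first lemma lets us build counterexamples from sequences with vanishing terms. The same perturbation appears in \cite[\S4]{Zw}.

\begin{lemma}\label{lem:perturb}
Let $F$ be $\Q$ or $P_n^r$, and let $\Omega\subset\mathbb C$ be open. Suppose that, for some $\PF_s$ sequence $(a_0,\dots,a_n)$, the polynomial $F$ is not identically zero and has a zero in $\Omega$. Then the same is true for some positive $\PF_s$ sequence of the same length. If $s=2$, this sequence can be taken strictly log-concave.
\end{lemma}

\begin{proof}
Write $p(z)=z^iB(z)$, where $B$ has positive coefficients. For $\epsilon>0$, the polynomial $(z+\epsilon)^i(1+\epsilon z)^{n-\deg p}B(z)$ has degree $n$ and positive coefficients. These form a $\PF_s$ sequence by the Cauchy--Binet formula. If $s=2$, multiply the $k$th coefficient by $e^{-\epsilon k^2}$ as well. Let $\epsilon\to0$ and apply Hurwitz's theorem.
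\end{proof}

\begin{lemma}[Trapping]\label{lem:trap}
Let $(F_w)$ be a continuous family of entire functions indexed by a connected set. Suppose that no $F_w$ has a nonreal zero or vanishes at either of two given real points $y_0<y_1$. Then the number of zeros of $F_w$ in $(y_0,y_1)$, with multiplicity, does not depend on $w$.
\end{lemma}

\begin{proof}
No $F_w$ vanishes on the circle with diameter $[y_0,y_1]$. Apply the argument principle.
\end{proof}

\subsection{Rising factorials}
From now on put
\[
\sigma=\alpha+\beta,\qquad \delta_j(x)=(x+\alpha)_j(x+\beta)_j-(x)_j(x+\sigma)_j .
\]
The polynomials $z^j(1+z)^{n-2j}$, $0\le j\le n/2$, form a basis of the space of polynomials $C$ with $C(z)=z^nC(1/z)$. We may therefore define numbers $\gamma_j$ by
\begin{equation}\label{eq:C}
C(z)\coloneqq\sum_{k=0}^n\binom nka_ka_{n-k}z^k=\sum_{0\le j\le n/2}\gamma_j\,z^j(1+z)^{n-2j}.
\end{equation}

\begin{lemma}[{after Zweiman \cite[\S3]{Zw}}]\label{lem:gamma}
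For every sequence,
\begin{equation}\label{eq:gamma}
\Q(x)=\sum_{0\le j\le n/2}\gamma_j\,(2x+\sigma+2j)_{n-2j}\,\delta_j(x).
\end{equation}
If $n\ge2$ and the sequence is positive and $\PF_\infty$, then $\gamma(t)=\sum_j\gamma_jt^j$ has nonnegative coefficients and only negative zeros, and $\gamma_1>0$.
\end{lemma}

\begin{proof}
By the Chu--Vandermonde identity, the linear map $z^k\mapsto(u)_k(v)_{n-k}$ sends $z^j(1+z)^{n-2j}$ to
\[
(u)_j(v)_j\sum_l\binom{n-2j}l(u+j)_l(v+j)_{n-2j-l}=(u)_j(v)_j(u+v+2j)_{n-2j}.
\]
With \eqref{eq:Q} this gives \eqref{eq:gamma}.

Mal\'o's theorem \cite{Malo} says that the coefficientwise product of two real polynomials with only negative zeros has only negative zeros. Now $C$ is the coefficientwise product of $p(z)$, $z^np(1/z)$ and $(1+z)^n$, so its zeros are negative. Grouping reciprocal zeros, with $m=\lfloor n/2\rfloor$, we get
\[
C(z)=a_0a_n(1+z)^{n-2m}\prod_{j=1}^m\bigl((1+z)^2+b_jz\bigr),\qquad b_j\ge0 .
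\]
Hence $\gamma(t)=a_0a_n\prod_j(1+b_jt)$. Finally, $\gamma_1=n(a_1a_{n-1}-a_0a_n)>0$ by strict log-concavity.
\end{proof}

\subsection{Schur functions}
The facts below can be found in \cite[Chapter~I]{Mac}. For a partition $\lambda$, let $\lambda'$ be its conjugate, $\ell(\lambda)$ its number of rows, and $\dim\lambda$ its number of standard tableaux. The box in row $i$ and column $j$ has \emph{content} $j-i$. We write $\prod_{c\in\lambda}$ for a product over the contents of all boxes. Let $\Delta(t)=\prod_{i<j}(t_i-t_j)$.

For $\ell(\lambda)\le r$ and $m_i=\lambda_i+r-i$ we have
\[
s_\lambda(t_1,\dots,t_r)=\frac{\det(t_j^{m_i})}{\Delta(t)},\qquad
s_\lambda=\det(h_{\lambda_i-i+j})_{i,j=1}^r,\qquad
s_{\lambda'}=\det(e_{\lambda_i-i+j})_{i,j=1}^r .
\]
The value of $s_\lambda$ at $y$ variables equal to $1$ is the polynomial
\begin{equation}\label{eq:content}
s_\lambda(1^y)=\frac{\dim\lambda}{|\lambda|!}\prod_{c\in\lambda}(y+c),\qquad\text{where}\quad
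\frac{\dim\lambda}{|\lambda|!}=\frac{\Delta(m)}{m_1!\cdots m_r!}.
\end{equation}
The Cauchy identities give, for an indeterminate $y$,
\begin{equation}\label{eq:cauchy}
\prod_i(1-t_iz)^{-y}=\sum_\lambda s_\lambda(1^y)s_\lambda(t)z^{|\lambda|},\qquad
\prod_i(1+t_iz)^{y}=\sum_\lambda s_\lambda(1^y)s_{\lambda'}(t)z^{|\lambda|}.
\end{equation}
By the Littlewood--Richardson rule, a product of Schur functions is a nonnegative combination of Schur functions, and a skew Schur function $s_{\lambda/\mu}$ is a nonnegative combination of the $s_\nu$ with $\nu\subseteq\lambda$.

\section{Proof of the main theorem}\label{sec:proof}

Call a pair $(\alpha,\beta)$ \emph{admissible} if it satisfies condition (a) of Theorem~\ref{thm:main}. This notion is symmetric in $\alpha$ and $\beta$. By Lemma~\ref{lem:perturb}, for an admissible pair and any $\PF_\infty$ sequence, positive or not, $\Q$ is real-rooted or identically zero.

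\subsection{The six admissible pairs}

\begin{lemma}\label{lem:pick}
Let $h(t)=\sum_{i=0}^dh_it^i=h_0\prod_{k=1}^d(1+u_kt)$ with $h_0>0$ and all $u_k>0$. Let $\Im x>0$, and put $T_i=h_i\,(x+1)_i/(x+\frac72)_i$. Then
\[
\sum_iT_i\ne0\qquad\text{and}\qquad \Im\frac{\sum_i(x+i)T_i}{\sum_iT_i}>0 .
\]
\end{lemma}

\begin{proof}
We may take $h_0=1$. The first step is the induction of \cite[\S3]{Zw}. Write $\prod_{j\le k}(1+u_jt)=\sum_ih_{k,i}t^i$, and set
\[
R_k(X)=\sum_ih_{k,i}(X)_i\bigl(X+i+\tfrac32\bigr)_{k-i},\qquad
U_k=\bigl(X+k+\tfrac32\bigr)R_k(X),\qquad V_k=XR_k(X+1).
\]
The relation $h_{k+1,i}=h_{k,i}+u_{k+1}h_{k,i-1}$ gives $R_{k+1}=U_k+u_{k+1}V_k$. Each $R_k$ has degree $k$ and positive leading coefficient.

We claim that $R_k$ has $k$ zeros in $(-k-\half,0)$, any two of them more than $1$ apart. This is vacuous for $k=0$. Assume it for $k$. Then the zeros $p_j$ of $U_k$ and $q_j$ of $V_k$ satisfy
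\begin{equation}\label{eq:alt}
-k-\tfrac32=p_0<q_0<p_1<q_1<\dots<p_k<q_k=0,\qquad p_{j+1}-q_j=1 .
\end{equation}
So $R_{k+1}$ has sign $(-1)^{k+1-j}$ at $p_j$ and sign $(-1)^{k-j}$ at $q_j$. It therefore has one zero in each interval $(p_j,q_j)$, which proves the claim for $k+1$.

Now take $k=d$ and $X=x+1$. The argument of $\phi=V_d/U_d=\prod_j(X-q_j)/(X-p_j)$ is the total angle that the disjoint intervals $[p_j,q_j]$ of \eqref{eq:alt} subtend at $X$. It lies in $(0,\pi)$, so $\Im\phi>0$. From the definitions,
\[
U_d=\bigl(x+\tfrac72\bigr)_d\sum_i\bigl(x+i+\tfrac52\bigr)T_i,\qquad
V_d=\bigl(x+\tfrac72\bigr)_d\sum_i(x+i+1)T_i .
\]
Thus $\frac32(x+\frac72)_d\sum_iT_i=U_d(1-\phi)\ne0$, and
\[
\frac{\sum_i(x+i)T_i}{\sum_iT_i}=\frac32\cdot\frac{\phi}{1-\phi}-1
\]
has positive imaginary part.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\alpha,\beta$ be positive integers with $\sigma\le5$, and let $n\ge2$. For every positive $\PF_\infty$ sequence, all zeros of $\Q$ lie in $(-\infty,-1)$.
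\end{proposition}

\begin{proof}
Assume $\alpha\ge\beta$, so that $\beta\in\{1,2\}$. For $i\ge0$, removing the common factors of the two terms of $\delta_{i+1}$ gives
\begin{equation}\label{eq:delta}
\delta_{i+1}(x)=\alpha\beta\,(i+1)\,(x+1)_i\,(x+\alpha+1)_i\times
\begin{cases}1,&\beta=1,\\[2pt]
1+\dfrac{i\,(2x+\alpha+1)}{2(x+1)(x+\alpha+1)},&\beta=2.\end{cases}
\end{equation}
Here we used, with $j=i+1$, the identities $(x+\alpha)(x+j)-x(x+\alpha+j)=\alpha j$ and
\[
(x+\alpha)_2(x+j)_2-(x)_2(x+\alpha+j)_2=\alpha j\bigl[2(x+1)(x+\alpha+1)+i(2x+\alpha+1)\bigr].
\]
Divide \eqref{eq:delta} by $(2x+\sigma+2)_{2i}=4^i(x+\frac\sigma2+1)_i(x+\frac\sigma2+\frac32)_i$, and use $(u+1)_i/(u)_i=1+i/u$. In all six cases the result has the form
\[
\frac{\delta_{i+1}(x)}{(2x+\sigma+2)_{2i}}=\alpha\beta\,\frac{i+1}{4^i}\,\frac{(x+1)_i}{(x+\frac72)_i}\Bigl(1+\frac{i}{x+\vartheta(x)}\Bigr),
\]
where $\vartheta$ is as follows.
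\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}c cccccc@{}}
\toprule
$(\alpha,\beta)$&$(1,1)$&$(2,1)$&$(3,1)$&$(4,1)$&$(2,2)$&$(3,2)$\\
\midrule
$\vartheta(x)$&$\frac52$&$\frac52$&$3$&$4$&$\frac52-\frac{3}{4x+6}$&$3-\frac2{x+2}$\\
\bottomrule
\end{tabular}
\end{center}

Let $\Im x>0$, and note that $\Im\vartheta(x)\ge0$ in every case. By Lemma~\ref{lem:gamma} and Rolle's theorem, Lemma~\ref{lem:pick} applies to $h(t)=\gamma'(t/4)$, whose coefficients are $h_i=(i+1)\gamma_{i+1}4^{-i}$. Since $\delta_0=0$, formula \eqref{eq:gamma} becomes
\[
\Q(x)=\frac{\alpha\beta\,(2x+\sigma+2)_{n-2}}{x+\vartheta(x)}\,\Bigl(\sum_iT_i\Bigr)\left(\frac{\sum_i(x+i)T_i}{\sum_iT_i}+\vartheta(x)\right).
\]
No factor vanishes. As $\Q$ has real coefficients, all its zeros are real.

For $x\ge-1$, formula \eqref{eq:delta} shows that every term of \eqref{eq:gamma} is nonnegative, and the term $j=1$ is positive. So there are no zeros in $[-1,\infty)$.
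\end{proof}

\subsection{A family of entire functions}
To exclude the other pairs we pass to a limit in which the sequence is replaced by one real parameter. For $w\ge0$ define
\begin{align*}
G(y)&=\frac1{\Gamma(y+\alpha)\Gamma(y+\beta)}-\frac1{\Gamma(y)\Gamma(y+\sigma)},\\
H_w(y)&=\sum_{j\ge0}\frac{w^j}{j!^2}\,(2y+\sigma-1)_{2j}\,G(y+j).
\end{align*}
By Stirling's formula,
\begin{equation}\label{eq:five}
(2y+\sigma-1)_{2j}\,G(y+j)=O(5^j)
\end{equation}
uniformly for $y$ in compact sets. Hence $H_w$ is entire and depends continuously on $w$, and $H_0=G$. Strict log-convexity of $\Gamma$ gives $G(y)>0$ for $y>0$, so $H_w(1)>0$.

\begin{proposition}\label{prop:limit}
If $(\alpha,\beta)$ is admissible, then $H_w$ has only real zeros for every $w\ge0$.
\end{proposition}

\begin{proof}
Let $\tau=\sqrt w$ and $d\ge1$, and put
\[
B_d(z)=\Bigl(1+\frac{\tau z}d\Bigr)^d\Bigl(1+\frac{\tau}{dz}\Bigr)^d=\sum_{|k|\le d}b_kz^k .
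\]
Since $b_{-k}=b_k$, there is a polynomial $E_d(\zeta)=\sum_{j=0}^d\eta_{d,j}\zeta^j$ with $\sum_kb_k^2z^k=E_d(z+2+1/z)$.

Take $n=2m$ with $m\ge d$, and the $\PF_\infty$ sequence with $p(z)=z^mB_d(z)$. Then \eqref{eq:C} reads
\[
\sum_{|k|\le d}\binom{2m}{m+k}b_k^2z^k=\sum_j\gamma_{m-j}\,(z+2+1/z)^j .
\]
So $\gamma_{m-j}=0$ for $j>d$, and $\gamma_{m-j}/\binom{2m}m\to\eta_{d,j}$ as $m\to\infty$. Put $x=1-\sigma-m-y$ in \eqref{eq:gamma} and apply $(u)_k=(-1)^k(1-u-k)_k$ to each rising factorial. This gives
\[
Q_{2m}^{\alpha,\beta}(1-\sigma-m-y)=\sum_{j=0}^d\gamma_{m-j}\,(2y+\sigma-1)_{2j}\,\delta_{m-j}(y+j).
\]
We have $(u+j)_{m-j}=\Gamma(u+m)/\Gamma(u+j)$, and $\Gamma(y+m)\Gamma(y+\sigma+m)$ is asymptotic to $\Gamma(y+\alpha+m)\Gamma(y+\beta+m)$. Therefore
\[
\frac{\delta_{m-j}(y+j)}{\Gamma(y+\alpha+m)\Gamma(y+\beta+m)}\longrightarrow G(y+j)
\]
locally uniformly. It follows that
\begin{equation}\label{eq:stage}
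\sum_{j=0}^d\eta_{d,j}\,(2y+\sigma-1)_{2j}\,G(y+j)
\end{equation}
has only real zeros or vanishes identically.

Now let $d\to\infty$. The sum $\sum_kb_k^2z^k$ is the constant term in $u$ of $B_d(u)B_d(z/u)$. Locally uniformly in $z\ne0$, it converges to the constant term of $\exp\bigl(\tau u(1+1/z)+\tau(1+z)/u\bigr)$, which is $\sum_jw^j(z+2+1/z)^j/j!^2$. Thus $E_d(\zeta)\to\sum_jw^j\zeta^j/j!^2$ locally uniformly in $\mathbb C$. By Cauchy's estimates, $\eta_{d,j}\to w^j/j!^2$, and $\eta_{d,j}=O(6^{-j})$ uniformly in $d$. In view of \eqref{eq:five}, the functions \eqref{eq:stage} converge locally uniformly to $H_w\not\equiv0$.
\end{proof}

\subsection{Nonintegral shifts}

\begin{lemma}\label{lem:one}
If $(\alpha,\beta)$ is admissible, then $\alpha$ or $\beta$ is an integer.
\end{lemma}

\begin{proof}
We have $\sin\pi(y+\alpha)\sin\pi(y+\beta)-\sin\pi y\,\sin\pi(y+\sigma)=\sin\pi\alpha\,\sin\pi\beta$. The reflection formula therefore gives
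\[
\pi^2G(y)=\Gamma(1-y-\alpha)\Gamma(1-y-\beta)\bigl(\sin\pi\alpha\,\sin\pi\beta+o(1)\bigr)\qquad(y\to-\infty).
\]
If neither shift is an integer, $G$ has finitely many real zeros, and by Proposition~\ref{prop:limit} it has no others. As $G$ has order at most one, Hadamard's theorem shows that it is a polynomial times $e^{cy}$. This contradicts the growth just displayed.
\end{proof}

For the rest of this section $\beta$ is an integer. Then
\begin{equation}\label{eq:GD}
G(y)=\frac{D(y)}{\Gamma(y+\beta)\Gamma(y+\sigma)},\qquad D(y)=(y+\alpha)_\beta-(y)_\beta,\qquad\deg D=\beta-1 .
\end{equation}
We first find points that the zeros of $H_w$ cannot cross.

\begin{lemma}\label{lem:barrier}
Suppose that $\alpha$ is not an integer. If the integer $q$ is large enough, then $H_w(1-\beta-q)\neq0$ for all $w>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:GD}, the terms of $H_w(1-\beta-q)$ with $j<q$ vanish. Writing $j=q+k$, we find
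\begin{equation}\label{eq:barrier}
\Gamma(1+\alpha-\beta-2q)\,H_w(1-\beta-q)=\frac{w^q}{q!^2}\sum_{k\ge0}\rho_k\Bigl(\frac{q^k}{(q+1)_k}\Bigr)^2\Bigl(\frac w{q^2}\Bigr)^k,
\end{equation}
where
\[
\rho_k=\Gamma(1+\alpha-\beta+2k)\,G(1-\beta+k)=\binom{2k+\alpha-\beta}{k}-\binom{2k+\alpha-\beta}{k-\beta}.
\]
The first expression shows that $\rho_k>0$ for $k\ge\beta$ and, with \eqref{eq:GD}, that $\rho_{k+1}/\rho_k\to4$.

For $0\le\theta<\frac14$ put $s=\sqrt{1-4\theta}$. The classical series $\sum_k\binom{2k+c}k\theta^k=s^{-1}\bigl(\frac2{1+s}\bigr)^c$ \cite[\S5.4]{GKP} yields
\[
\sum_{k\ge0}\rho_k\theta^k=\Bigl(\frac2{1+s}\Bigr)^{\alpha-\beta}\,\frac1s\left[1-\Bigl(\frac{1-s}{1+s}\Bigr)^\beta\right]>0 .
\]
The right side has a positive limit as $\theta\to\frac14$, so by monotone convergence the sum is also positive at $\theta=\frac14$. For $\theta>\frac14$ it equals $+\infty$.

Let $S_K(\theta)=\sum_{k\le K}\rho_k\theta^k$ for $K\ge\beta$. The sets $\{\theta\ge0:S_K(\theta)\le0\}$ are compact, decrease with $K$, and have empty intersection. Hence some $S_K$ is positive on $[0,\infty)$. Its leading coefficient is positive, so it stays positive under small changes of its $K+1$ coefficients. Since $q^k/(q+1)_k\to1$ as $q\to\infty$, for large $q$ the terms $k\le K$ of \eqref{eq:barrier} have a positive sum for every $w>0$. The remaining terms are positive.
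\end{proof}

\begin{proposition}\label{prop:integers}
If $(\alpha,\beta)$ is admissible, then $\alpha$ and $\beta$ are both integers.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one} and symmetry, we need only exclude the case where $\beta$ is an integer and $\alpha$ is not. Fix $q>\alpha$ as in Lemma~\ref{lem:barrier} and put $y_0=1-\beta-q$. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:trap}, the number $\nu$ of zeros of $H_w$ in $(y_0,1)$ is the same for all $w>0$.

Letting $w\to0$, we see that $\nu$ is at most the number of zeros of $G$ in $[y_0,1]$. The three factors in \eqref{eq:GD} contribute at most $\beta-1$, exactly $q$, and exactly $q-\lceil\alpha\rceil$ zeros. Thus
\[
\nu\le2q+\beta-1-\lceil\alpha\rceil .
\]

Next put $J=q+\beta$ and $\Pi(y)=(2y+\sigma-1)_{2J}$. If $y\ge y_0$ and $j\ge J$, then $y+j\ge y+J\ge1$, so the $j$th term of $H_w(y)$ is a positive multiple of $\Pi(y)$. The terms with $j<J$ add up to $O(w^{J-1})$ as $w\to\infty$. Hence, at each fixed $y\ge y_0$ with $\Pi(y)\ne0$, the numbers $H_w(y)$ and $\Pi(y)$ have the same sign for large $w$.

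The zeros of $\Pi$ are the simple zeros $(1-\sigma-k)/2$, $0\le k<2J$. Such a zero lies in $(y_0,1)$ exactly when $k<2q+\beta-1-\alpha$. Counting sign changes gives
\[
\nu\ge2q+\beta-1-\lfloor\alpha\rfloor .
\]
The two bounds are incompatible.
\end{proof}

\subsection{Large integral shifts}

\begin{proposition}\label{prop:large}
If $\alpha\ge\beta$ are positive integers with $\sigma\ge6$, then $(\alpha,\beta)$ is not admissible.
\end{proposition}

\begin{proof}
\emph{Case 1: $\beta\ge3$.} Put $Y=y+\frac{\sigma-1}2$ and $d_i=\frac{\sigma-1}2-i>0$ for $0\le i<\beta$. Then
\[
D(y)=\prod_i(Y+d_i)-\prod_i(Y-d_i)=2e_1(d)\,Y^{\beta-1}+2e_3(d)\,Y^{\beta-3}+\cdots .
\]
The squares of the zeros of this polynomial in $Y$ sum to $-2e_3(d)/e_1(d)<0$. So $H_0=G$ has a nonreal zero, and Proposition~\ref{prop:limit} applies.

\emph{Case 2: $\beta\le2$ and $\alpha\ge5$.} Here $D(y)=\alpha$ or $D(y)=\alpha(2y+\alpha+1)$. With $u=y+\beta$, both cases give
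\[
H_w(y)=D(y)\,F_w(u),\qquad F_w(u)=\sum_{j\ge0}\frac{w^j}{j!^2}\,\frac{(2u+\alpha-2)_{2j}}{\Gamma(u+j)\Gamma(u+\alpha+j)} .
\]
Let $w>0$ and $-1\le u\le0$, so that $2u+\alpha-2>0$. The term $j=0$ vanishes at the endpoints and is negative between them. The term $j=1$ is nonnegative, and the terms $j\ge2$ are positive on the closed interval. Thus $F_w(-1)$ and $F_w(0)$ are always positive. For small $w$ we have $F_w(-\half)<0$, so $F_w$ has zeros in $(-1,0)$. For large $w$ it has none. By Lemma~\ref{lem:trap}, some $F_w$ has a nonreal zero, and Proposition~\ref{prop:limit} applies again.

\emph{Case 3: $(\alpha,\beta)=(4,2)$.} Take $n=6$ and $p(z)=z^2(1+z)^2$. Then $\gamma(t)=15t^2+50t^3$, and
\[
\delta_2(x)=8(2x^2+14x+15),\qquad\delta_3(x)=24(x+2)(x+6)(x^2+8x+10).
\]
Formula \eqref{eq:gamma} gives
\[
Q_6^{4,2}(y-6)=720\,(3y^4-22y^3+36y^2+7y+1).
\]
The inverse squares of the zeros of this quartic sum to $7^2-2\cdot36<0$, so the zeros are not all real.
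\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:suff} shows that (b) implies (a) and locates the zeros. Propositions~\ref{prop:integers} and~\ref{prop:large} give the converse. The degree is supplied by Theorem~\ref{thm:coeff}(a), whose proof does not use this section.
\end{proof}

\section{Coefficients and determinants of higher order}\label{sec:schur}

\subsection{A formula for \texorpdfstring{$P_n^r$}{Pnr}}
For a partition $\lambda$ with at most $r$ rows put
\[
A_\lambda=\det\bigl(a_{\lambda_i+r-1-i+j}\bigr)_{i,j=1}^r .
\]
This is a minor of order $r$ of the Toeplitz matrix of the sequence. Let $\Lambda$ be the linear functional $t_1^{k_1}\cdots t_r^{k_r}\mapsto a_{k_1}\cdots a_{k_r}$, applied coefficientwise to power series in $z$. Expanding both determinants gives Andr\'eief's identity
\begin{equation}\label{eq:andreief}
\frac1{r!}\,\Lambda\bigl[\det(\varphi_i(t_k))\det(\psi_j(t_k))\bigr]=\det\bigl(\Lambda[\varphi_i\psi_j]\bigr),
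\end{equation}
where on the right $\Lambda$ is the functional $t^k\mapsto a_k$ in one variable. Define
\[
\langle\varphi\rangle=\frac{(-1)^{\binom r2}}{r!}\,\Lambda\bigl[\Delta(t)^2\varphi(t)\bigr].
\]
Taking $\varphi_i=t^{\lambda_i+r-i}$ and $\psi_j=t^{j-1}$ in \eqref{eq:andreief} shows that
\begin{equation}\label{eq:bracket}
\langle s_\lambda\rangle=A_\lambda .
\end{equation}

\begin{proposition}\label{prop:schur}
Put $N=n-r(r-1)$ and $y=x+r-1$. If $N<0$, then $P_n^r\equiv0$. Otherwise
\begin{equation}\label{eq:schur}
\frac{P_n^r(x)}{n!}=\sum_{\substack{\lambda\vdash N\\ \ell(\lambda)\le r}}A_\lambda\,s_\lambda(1^y)
=\sum_{\substack{\lambda\vdash N\\ \ell(\lambda)\le r}}A_\lambda\,\frac{\dim\lambda}{N!}\prod_{i=1}^r(x+r-i)_{\lambda_i}.
\end{equation}
\end{proposition}

\begin{proof}
We have $f(x;z)=\Lambda[(1-tz)^{-x}]$. Put $w_k=(1-t_kz)^{-1}$. Since $w_l-w_k=z(t_l-t_k)w_kw_l$, the Vandermonde formula gives
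\[
\det(w_k^{1-i})=z^{\binom r2}\Delta(t),\qquad
\det(w_k^{x+j-1})=(-z)^{\binom r2}\Delta(t)\prod_kw_k^{\,y}.
\]
By \eqref{eq:andreief},
\[
\det\bigl(f(x+j-i;z)\bigr)=z^{r(r-1)}\Bigl\langle\prod_k(1-t_kz)^{-y}\Bigr\rangle .
\]
Now apply \eqref{eq:cauchy}, \eqref{eq:bracket} and \eqref{eq:content}.
\end{proof}

\subsection{Positivity of the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
(a) Take $r=2$. Multiplying out shows that
\[
\sum_n\Q(x)\frac{z^n}{n!}=-\half\Lambda\bigl[(w_1^\alpha-w_2^\alpha)(w_1^{x+\beta}w_2^x-w_1^xw_2^{x+\beta})\bigr]=\langle S_1S_2\rangle,
\]
where $S_1$ and $S_2$ are the two factors, each divided by $t_1-t_2$. Their Schur expansions are
\begin{align*}
S_1&=\sum_{i\ge1}\frac{(\alpha)_i}{i!}\,z^i\,s_{(i-1)},\\
S_2&=\sum_{k>l\ge0}\frac{(x)_l(x+\beta)_l}{k!\,l!}\Bigl[(x+\beta+l)_{k-l}-(x+l)_{k-l}\Bigr]z^{k+l}\,s_{(k-1,l)} .
\end{align*}
Every coefficient here is a polynomial in $x,\alpha,\beta$ with nonnegative coefficients. For a $\PF_2$ sequence we have $\langle s_{(i-1)}s_{(k-1,l)}\rangle\ge0$, by \eqref{eq:bracket} and the Littlewood--Richardson rule. This proves the first assertion.

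The term with $i+k+l=n$ has degree at most $k+l-1\le n-2$ in $x$. The term $(i,k,l)=(1,n-1,0)$ contributes
\[
n\alpha\,(a_1a_{n-1}-a_0a_n)\bigl[(x+\beta)_{n-1}-(x)_{n-1}\bigr]
\]
to $\Q$. For a strictly log-concave sequence, this has positive coefficients in all degrees $0,\dots,n-2$.

(b) For a $\PF_r$ sequence all $A_\lambda$ are nonnegative. Each product in \eqref{eq:schur} has degree $N$ and nonnegative coefficients. It vanishes at $x=0$ if $\lambda_r>0$, and all its coefficients are positive if $\lambda_r=0$. If $P_n^r(0)\ne0$, then some $\lambda$ with $\lambda_r=0$ has $A_\lambda>0$, and the conclusion follows.

Finally, let $p(z)=a_0\prod_{i=1}^n(1+b_iz)$ with all $b_i>0$. Then $A_\lambda=a_0^r\,s_{\nu'}(b_1,\dots,b_n)$, where $\nu_i=\lambda_i+r-1$ for $1\le i\le r$. This is positive because $|\nu|=n$. Taking $\lambda=(N)$ gives $P_n^r(0)>0$.
\end{proof}

\subsection{Nonreal zeros}
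The first case in which (K6) fails can be seen directly.

\begin{example}
Let $r=3$, $n=9$ and $p(z)=z^2(1+z)^6(1+6z)$. Then $A_\lambda=s_{\lambda'}(1,1,1,1,1,1,6)$. By \eqref{eq:schur} and \eqref{eq:cauchy}, with $y=x+2$,
\[
\frac{P_9^3(x)}{9!}=[z^3]\,(1+z)^{6y}(1+6z)^y=2y\,(144y^2-126y+37).
\]
The quadratic factor has discriminant $-5436$. Lemma~\ref{lem:perturb} turns this into an example with a positive sequence.
\end{example}

For the general case, let $r\ge3$ and $N\ge3$. Write
\[
N=rL+K,\qquad L\ge0,\quad 3\le K\le r+2,
\]
and put
\[
\ell=\min(K,r)\ge3,\qquad M=n-(L+r-1)=K+(r-1)(L+r-1)\ge K+4 .
\]
For $b\in(0,\infty)^M$ consider the $\PF_\infty$ sequence with $p(z)=z^{L+r-1}\prod_{i=1}^M(1+b_iz)$.

Here $A_\lambda=\det(e_{\lambda_i-L-i+j}(b))$. If $\lambda_r<L$, the last row vanishes. Otherwise $\lambda=\mu+(L^r)$ with $\mu\vdash K$, and $A_\lambda=s_{\mu'}(b)$. In that case $s_\lambda(1^r)=s_\mu(1^r)$, so \eqref{eq:content} gives
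\[
s_\lambda(1^y)=s_\mu(1^r)\prod_{c\in(L^r)}\frac{y+c}{r+c}\ \prod_{c\in\mu}\frac{y+L+c}{r+L+c}.
\]
Consequently $P_n^r(x)$ is a nonzero polynomial multiple of $R_b(y+L)$, where
\begin{equation}\label{eq:Rb}
R_b(v)=\sum_{\substack{\mu\vdash K\\ \ell(\mu)\le\ell}}s_{\mu'}(b)\,\dim\mu\prod_{c\in\mu}\frac{(r+c)(v+c)}{r+L+c}.
\end{equation}

\begin{lemma}\label{lem:ones}
If $b=(1,\dots,1)$, then $R_b(v)>0$ for all $v>\ell-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:content},
\[
K!\,R_b(v)=\sum_\mu(\dim\mu)^2\prod_{c\in\mu}W_c,\qquad W_c=\frac{(v+c)(r+c)(M-c)}{r+L+c}.
\]
For $v\ge\ell-1$ all terms are nonnegative and the term $\mu=(K)$ is positive. So let $\ell-2<v<\ell-1$. Among the contents that occur, only $c=1-\ell$ has $W_c\le0$. Hence the negative terms are those with exactly $\ell$ rows.

Put $\eta=|W_{1-\ell}|$ and let $0\le c\le K-\ell+1$. Then $2c+\ell-1\le K+3<M$, so $M-c>\half(M+\ell-1)$. Also $v+c>c+1$ and $|v+1-\ell|<1$, and $(r+c)/(r+L+c)$ is nondecreasing in $c$. Therefore
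\begin{equation}\label{eq:W}
W_c>\frac{c+1}2\,\eta\qquad(0\le c\le K-\ell+1).
\end{equation}

Since $K<2\ell$, a partition $\mu\vdash K$ with $\ell$ rows has a single box in its last row. Move this box to the end of the first row and call the result $\mu^*$. The map $\mu\mapsto\mu^*$ is injective. It replaces the factor $-\eta$ by $W_{\mu_1}$, which exceeds $\eta$ by \eqref{eq:W}. The hook length formula gives the following complete list of cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
$K$&$\mu$&$\mu^*$&$\dim\mu^*/\dim\mu$\\
\midrule
$\le r$&$(1^K)$&$(2,1^{K-2})$&$K-1$\\
$r+1$&$(2,1^{r-1})$&$(3,1^{r-2})$&$(r-1)/2$\\
$r+2$&$(2,2,1^{r-2})$&$(3,2,1^{r-3})$&$2r(r-2)/(3r-3)$\\
$r+2$&$(3,1^{r-1})$&$(4,1^{r-2})$&$(r-1)/3$\\
\bottomrule
\end{tabular}
\end{center}
Unless $(r,K)=(3,5)$, all these ratios are at least $1$, and the term of $\mu^*$ outweighs that of $\mu$.

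If $(r,K)=(3,5)$, the terms of $(4,1)$, $(3,2)$, $(3,1,1)$ and $(2,2,1)$ add up to $W_{-1}W_0W_1$ times
\[
16W_2W_3+25W_0W_2-\eta\,(36W_2+25W_0)=W_2(16W_3+8W_0-36\eta)+W_0(17W_2-25\eta).
\]
This is positive by \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The case $r=2$ is Zweiman's theorem, the case $\alpha=\beta=1$ of Theorem~\ref{thm:main}. If $N=0$, then $P_n^r$ is a positive constant. If $N\in\{1,2\}$, then $P_n^r$ has degree $N$ and is divisible by $x+r-1$, by \eqref{eq:schur}, so it is real-rooted.

Let $r\ge3$ and $N\ge3$, and suppose that $P_n^r$ is real-rooted for every positive $\PF_\infty$ sequence. If $v$ is a positive integer, then $\prod_{c\in\mu}(v+c)\ge0$ for all $\mu$, with strict inequality for $\mu=(K)$. Hence $R_b(\ell-2)>0$ and $R_b(\ell)>0$. By Lemma~\ref{lem:perturb}, every $R_b$ is real-rooted. Lemmas~\ref{lem:trap} and~\ref{lem:ones} now show that no $R_b$ has a zero in the disc $|v-(\ell-1)|<1$.

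Take $b_i=\epsilon^i$ and let $\epsilon\to0$. Then $s_{\mu'}(b)\sim\epsilon^{\sum_ii\mu'_i}$. Among the partitions in \eqref{eq:Rb}, the exponent is minimal only for $\mu'=(\ell,K-\ell)$. After normalization, $R_b$ therefore converges to $\prod_{c\in\mu}(v+c)$ for this $\mu$. The limit vanishes at $v=\ell-1$, which contradicts Hurwitz's theorem.
\end{proof}

\section{Failure of stability}\label{sec:stable}

\subsection{A truncated Gaussian integral}
Parts (a) and (b) of Theorem~\ref{thm:stable} come from the same limit. For $r\ge2$ let
\[
E=\{v\in\mathbb R^r:v_1+\dots+v_r=0\},\qquad\Sigma=\{v\in E:v_i\ge-1\text{ for all }i\},
\]
and define
\[
Z_r(\xi)=\int_\Sigma\Delta(v)^2e^{-\xi|v|^2}\,dv .
\]

\begin{lemma}\label{lem:Z}
The entire function $Z_r$ has a zero with positive real part.
\end{lemma}

\begin{proof}
Let $\kappa=(r^2-1)/2$ and $\Re\xi>0$. By homogeneity, the same integral over all of $E$ equals $c_0\xi^{-\kappa}$ with $c_0>0$. Let $T(\xi)$ be the integral over $E\setminus\Sigma$, and put
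\[
J(\xi)=\xi^\kappa Z_r(\xi)/c_0=1-\xi^\kappa T(\xi)/c_0 .
\]
On $E\setminus\Sigma$ we have $|v|^2\ge d\coloneqq r/(r-1)$. Hence
\begin{equation}\label{eq:upper}
|1-J(\xi)|\le C|\xi|^\kappa e^{-d\Re\xi}\qquad(\Re\xi\ge1).
\end{equation}

For a lower bound let $\xi$ be real and large, and let $v^*=(\frac1{r-1},\dots,\frac1{r-1},-1)$. Restrict $T$ to the points $v=(1+\tau)v^*+v'$ with $0<\tau<1/\xi$, $v'\in E$, $v'_r=0$ and $|v'|<\xi^{-1/2}$. At these points $|v|^2=d+O(1/\xi)$, and $\Delta(v)^2$ is at least a constant times $\Delta(v'_1,\dots,v'_{r-1})^2$. So $T(\xi)\ge c_1\xi^{-1-r(r-2)/2}e^{-d\xi}$, that is,
\begin{equation}\label{eq:lower}
1-J(\xi)\ge c_2\,\xi^{r-3/2}e^{-d\xi}\ge c_2\,\xi^{1/2}e^{-d\xi},
\end{equation}
with $c_1,c_2>0$.

Suppose that $Z_r$ has no zero in $\Re\xi>0$. Let $g=\log J$ be the branch that is real on the positive axis. By \eqref{eq:upper}, if $A$ is large, then $|1-J|\le\half$ on the connected set
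\[
\mathcal D=\{\xi:\Re\xi\ge A\log(2+|\Im\xi|)\}.
\]
On $\mathcal D$, therefore, $|g|\le2|1-J|\le1$. Since $Z_r$ is bounded in the right half-plane, we also have $\Re g\le\kappa\log|\xi|+C$ there.

For real $\tau$ put $\rho=A\log(2+|\tau|)$. Apply the Borel--Carath\'eodory inequality \cite[\S5.5]{Ti} to the discs with centre $\rho+i\tau\in\mathcal D$ and radii $\rho-1$ and $\rho-\half$. This gives
\[
|g(\xi)|\le C\log^2(2+|\xi|)\qquad(\Re\xi\ge1).
\]
Thus $g_1(\xi)=\xi^{-1/4}e^{d\xi}g(\xi)$ is bounded on the line $\Re\xi=1$. It grows at most polynomially in $\Re\xi\ge1$. On $\mathcal D$ this follows from \eqref{eq:upper}, and off $\mathcal D$ from $|e^{d\xi}|\le(2+|\xi|)^{Ad}$. By the Phragm\'en--Lindel\"of principle, $g_1$ is bounded in $\Re\xi\ge1$. But $|g|\ge1-J$ on the real axis, so this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Arbitrary shifts}

\begin{proof}[Proof of Theorem~\ref{thm:stable}\textup{(a)}]
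Fix $0<\epsilon<1$ and take the $\PF_2$ sequence
\[
a_k=\max\Bigl\{0,\ 1+\frac{2k-n}{\epsilon n}\Bigr\},\qquad0\le k\le n .
\]
If $k/n=(1+\epsilon v)/2$, then $a_ka_{n-k}=\max\{0,1-v^2\}$. Put $X=x+\sigma/2$. Since $(u)_k/k!\sim k^{u-1}/\Gamma(u)$, formula \eqref{eq:Q} is asymptotically a Riemann sum. As $n\to\infty$, locally uniformly in $\Re x>0$,
\[
\frac{2^{2X-1}\Gamma(X)^2}{\epsilon\,n!\,n^{2X-1}}\,\Q(x)\longrightarrow
\Phi_\epsilon(X)\coloneqq\int_{-1}^1(1-v^2)(1-\epsilon^2v^2)^{X-1}\Bigl[\chi\bigl(\tfrac{\alpha-\beta}2\bigr)-\chi\bigl(\tfrac{\alpha+\beta}2\bigr)\Bigr]dv .
\]
Here we have symmetrized in $v$, and
\[
\chi(s)=\frac{\Gamma(X)^2}{\Gamma(X+s)\Gamma(X-s)}\cosh\bigl(2s\artanh(\epsilon v)\bigr).
\]

Now put $X=\xi/\epsilon^2$ and let $\epsilon\to0$. Locally uniformly in $\Re\xi>0$ we have $\chi(s)=1+\epsilon^2s^2(2v^2-1/\xi)+O(\epsilon^4)$. Hence
\[
\epsilon^{-2}\Phi_\epsilon(\xi/\epsilon^2)\longrightarrow\alpha\beta\int_{-1}^1(1-v^2)\Bigl(\frac1\xi-2v^2\Bigr)e^{-\xi v^2}dv=\frac{2\alpha\beta}{\xi}\int_{-1}^1v^2e^{-\xi v^2}dv,
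\]
where the last step is an integration by parts. The limit is a positive multiple of $Z_2(\xi/2)/\xi$. By Lemma~\ref{lem:Z}, for small $\epsilon$ the function $\Phi_\epsilon$ is not identically zero and has a zero with $\Re X>\sigma/2$. For this $\epsilon$ and large $n$, the polynomial $\Q\not\equiv0$ has a zero with $\Re x>0$. Lemma~\ref{lem:perturb} completes the proof.
\end{proof}

\subsection{Arbitrary order}
We need finite $\PF_r$ sequences with explicit minors. The following ones appear in work of Schoenberg \cite{Sch} and Rietsch \cite{Ri}.

\begin{lemma}\label{lem:sine}
Let $L\ge1$ and $\theta=\pi/(L+r)$. There is a $\PF_r$ sequence $(b_0,\dots,b_L)$ such that, whenever $\ell(\mu)\le r$ and $\mu_1\le L$,
\begin{equation}\label{eq:sine}
\det(b_{\mu_i-i+j})_{i,j=1}^r=\prod_{i<j}\frac{\sin\bigl((\mu_i-\mu_j+j-i)\theta\bigr)}{\sin\bigl((j-i)\theta\bigr)} .
\end{equation}
\end{lemma}

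\begin{proof}
Let $\zeta$ be the list of the $r$ numbers of modulus one with arguments $(r+1-2j)\theta$, $1\le j\le r$. By the Vandermonde formula, $s_\mu(\zeta)$ equals the right side of \eqref{eq:sine} for every $\mu$ with at most $r$ rows. In particular $h_k(\zeta)=0$ for $L<k<L+r$. Put $b_k=h_k(\zeta)$ for $0\le k\le L$.

If $\mu_1\le L$, all indices in the determinant are smaller than $L+r$. The determinant then equals $s_\mu(\zeta)$, which is positive. If $\mu_1>L$, its first row vanishes. So the homomorphism $h_k\mapsto b_k$ is nonnegative on all $s_\mu$ with $\ell(\mu)\le r$. Every nonzero Toeplitz minor of order at most $r$ is the image of some $s_{\lambda/\mu}$ with $\ell(\lambda)\le r$, and is therefore nonnegative by the Littlewood--Richardson rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}\textup{(b)}]
Let $\omega\ge r$ be an integer, and put
\[
L=\omega^3,\qquad m_0=L+\omega^2,\qquad N=rm_0,\qquad n=N+r(r-1).
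\]
Let $a_k=b_{k-L-r+1}$, with $b$ as in Lemma~\ref{lem:sine}. Since $2L+r-1\le n$, the sequence $(a_0,\dots,a_n)$ is $\PF_r$.

The minor $A_\lambda$ vanishes unless $\lambda_r\ge L$. The remaining partitions of $N$ are given by $\lambda_i=m_0+\omega^2v_i$, where $v$ runs over the points of $\Sigma\cap\omega^{-2}\mathbb Z^r$ with $v_1\ge\dots\ge v_r$. For these we have $\lambda_1-L\le r\omega^2\le L$, so $A_\lambda$ is given by \eqref{eq:sine} with $\mu=\lambda-(L^r)$.

Put $m_i=\lambda_i+r-i$. By \eqref{eq:schur} and \eqref{eq:content}, up to a positive constant factor,
\begin{equation}\label{eq:riemann}
P_n^r(x)\prod_{j=0}^{r-1}\Gamma(x+j)=\sum_v\ \prod_{i<j}(m_i-m_j)\sin\bigl((m_i-m_j)\theta\bigr)\ \prod_ie^{\phi(m_i)},
\end{equation}
where $\phi(m)=\log\Gamma(x+m)-\log\Gamma(m+1)$.

Let $x=2\xi\omega^2$, with $\xi$ in a compact subset of $\Re\xi>0$, and let $\omega\to\infty$. Uniformly in $v$, the product over $i<j$ equals $(\omega^4\theta)^{\binom r2}(\Delta(v)^2+o(1))$. For $m=m_0+O(\omega^2)$ we have
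\[
\phi''(m)=\frac1{x+m}-\frac1m+O(m^{-2})=-2\xi\omega^{-4}+O(\omega^{-5}).
\]
Since $\sum_i(m_i-m_0)=\binom r2$, Taylor's formula gives
\[
\sum_i\phi(m_i)=r\phi(m_0)+\binom r2\phi'(m_0)-\xi|v|^2+o(1).
\]
The first two terms do not depend on $v$. So \eqref{eq:riemann} is asymptotically a multiple of a Riemann sum for the integral of $\Delta(v)^2e^{-\xi|v|^2}$ over $\Sigma\cap\{v_1\ge\dots\ge v_r\}$. That integral is $Z_r(\xi)/r!$.

Thus $P_n^r(2\xi\omega^2)$, multiplied by a holomorphic function without zeros, converges to $Z_r(\xi)$ locally uniformly in $\Re\xi>0$. Apply Lemma~\ref{lem:Z}, Hurwitz's theorem and Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{Large order}

\begin{proof}[Proof of Theorem~\ref{thm:stable}\textup{(c)}]
Let $n=r^2+2$, so that $N=r+2$, and take $p(z)=z^{r-1}(1+z)(1+z/r)$. Then $A_\lambda=s_{\lambda'}(1,1/r)$. The partitions contributing to \eqref{eq:schur} are those with $\lambda'=(N-i,i)$ and $2\le i\le N/2$. For them, with $E_k=\binom yk$,
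\[
A_\lambda=\sum_{k=i}^{N-i}r^{-k},\qquad s_\lambda(1^y)=E_iE_{N-i}-E_{i-1}E_{N-i+1}.
\]
The sum over $i$ telescopes, and we obtain
\[
\frac{P_n^r(x)}{n!}=\sum_{k=2}^{N-2}r^{-k}\bigl(E_kE_{N-k}-E_1E_{N-1}\bigr).
\]

Put $x=r\xi$, with $\xi$ in a compact subset of $\Re\xi>0$, and let $r\to\infty$. For fixed $k$,
\[
r^{-k}E_k\to\frac{(1+\xi)^k}{k!},\qquad\frac{E_{N-k}}{E_N}=\prod_{j=0}^{k-1}\frac{N-j}{r\xi-2+j}\to\xi^{-k}.
\]
For large $r$ and all $k\le N$, these two quantities are bounded by $C^k/k!$ and $C^k$. The terms containing $E_1E_{N-1}$ contribute $O(|E_N|/r)$ in total. By dominated convergence,
\[
\frac{P_n^r(r\xi)}{n!\,E_N}\longrightarrow e^\zeta-1-\zeta,\qquad\zeta=1+\frac1\xi,
\]
locally uniformly in $\Re\xi>0$.

By Hadamard's theorem $e^\zeta-1-\zeta$ has infinitely many zeros. They satisfy $\Re\zeta=\log|1+\zeta|$, so one of them has $\Re\zeta>1$, that is, $\Re\xi>0$. Hurwitz's theorem and Lemma~\ref{lem:perturb} finish the proof.
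\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:stable}(c) shows that even the hypothesis of (K6) does not imply the conclusion of (K5). In the same way, (K2) cannot be repaired for all shifts by assuming $\PF_\infty$.

\begin{example}
Let $n=20$, $p(z)=z^{10}$ and $\alpha=\beta\to\infty$. Then
\[
\alpha^{-20}\,Q_{20}^{\alpha,\alpha}(\alpha\xi)\longrightarrow\binom{20}{10}\bigl[(\xi+1)^{20}-\xi^{10}(\xi+2)^{10}\bigr].
\]
The limit vanishes when $(\xi+1)^2=1/(1-e^{i\pi/5})$. This number has real part $\half$ and modulus $(1+\sqrt5)/2>\frac32$, so one of its square roots has real part greater than $1$. By Lemma~\ref{lem:perturb}, for every large $\alpha$ some positive $\PF_\infty$ sequence makes $Q_{20}^{\alpha,\alpha}$ unstable.
\end{example}

We have not determined exactly which shifts, or which orders, give stable polynomials for all positive $\PF_\infty$ sequences. The cases $r=3$, and $\beta=1$ with $\alpha$ arbitrary, are natural ones to consider next. Our proofs of Theorem~\ref{thm:main} and of Theorem~\ref{thm:stable}(a) and~(b) also do not identify the smallest $n$ at which the property in question fails.

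\end{document}
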